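\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\so}{{\mathcal S_0}}
\newcommand{\Om}{\varOmega}
\newcommand{\D}{\varDelta}
\newcommand{\Lam}{\varLambda}
\newcommand{\tv}{\tilde v}
\newcommand{\cO}{\mathcal O}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\dive}{div}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Prescribed mean curvature between barriers]{A short existence proof
for space-like hypersurfaces of prescribed mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
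\keywords{Prescribed mean curvature, Lorentz manifold, gradient estimate}

\begin{abstract}
We give a short proof of Gerhardt's theorem that two barriers in a globally
hyperbolic Lorentzian manifold enclose a closed space-like hypersurface of
prescribed H\"older continuous mean curvature.
\end{abstract}
\maketitle

\tableofcontents
\setcounter{section}{-1}
\section{Introduction}

Let $N$ be a globally hyperbolic Lorentzian manifold with a compact Cauchy
hypersurface. Gerhardt \cite{cg83} proved that the equation $H=f$ has a
closed space-like solution between a lower and an upper barrier, for any
H\"older continuous $f$ and without curvature conditions on $N$. The main
difficulty is to keep a hypersurface uniformly space-like when its mean
curvature is only known to be bounded.

If $f$ is of class $C^1$, the gradient can be estimated by the maximum
principle. Bartnik \cite{rb84} did this for the elliptic equation, Ecker and
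Huisken \cite{eh91} for a curvature flow under additional hypotheses, and
Gerhardt \cite{cg00} for the flow in general. These bounds depend on $Df$.
Hence, after smoothing the data and proving long-time existence and
convergence of the flow, the proof in \cite{cg00} has to quote a second
gradient estimate, \cite[Theorem~4.1]{cg83}, to reach the full theorem.

The proof below uses one gradient estimate, which is proved in full, and
Schauder's fixed point theorem. There is no flow, and neither $f$ nor the
barriers are approximated. It is short for two reasons. First, let
$\tv=(1-\abs{Du}^2)^{-1/2}$ be the quantity to be estimated. We integrate
only over the set where $z=\log\tv+e^{\lambda u}$ is within $1$ of its
maximum. There $\tv$ is comparable to a constant, so the degenerate volume
element cancels, and the ordinary Sobolev inequality bounds $\tv$ in terms
of $\sup\abs H$. No preliminary integral bound for $\tv$ and no iteration is
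required. Second, the equation can be joined to a trivial one by a penalty
term that respects both barriers and leaves $H$ uniformly bounded. Thus the
same estimate covers the entire homotopy.

Several ingredients are borrowed. The gradient estimate, as a statement, is
due to Gerhardt \cite{cg83}, and $z$ is, up to a parameter, the logarithm of
his test function in \cite{cg00}. The formula for $\D\tv$ and the use of
inequality \eqref{E:kato} follow Bartnik \cite{rb84}. Removing the
derivative of $H$ by partial integration goes back to \cite{bs82,cg83}, and
the level set method is that of De Giorgi and Stampacchia, in the form of
\cite[Chapter~2]{lu}. Truncation at the barriers is customary in the method
of sub- and supersolutions, and the cut-off in Section~\ref{S:5} is a
well-known way to deduce the Leray--Schauder principle from Schauder's
theorem, cf.\ \cite{gd}. Other integral estimates for $\tv$ can be found in
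\cite{cl} for constant mean curvature, and in \cite{dm,mm} for unbounded
mean curvature in Minkowski space and in three-dimensional spacetimes,
respectively.

Section~\ref{S:1} fixes the notation and lists the textbook results we use.
In Section~\ref{S:2} we state the theorem and set up the homotopy. The
height, the mean curvature and the gradient are estimated in
Section~\ref{S:3}, and the $C^{1,\beta}$-norm in Section~\ref{S:4}. The
solution is obtained in Section~\ref{S:5}.

\section{Notations and definitions}\label{S:1}

We adopt the setting and the sign conventions of \cite{cg00}. The manifold
$N$ is smooth, connected, globally hyperbolic and of dimension $n+1$. It is
written as $N=\R\times\so$, where $\so$ is a compact Cauchy hypersurface,
with the metric
\begin{equation}
d\bar s^2=e^{2\psi}\{-(dx^0)^2+\sigma_{ij}(x^0,x)\,dx^idx^j\}
\end{equation}
and with $x^0$ increasing towards the future, cf.\ \cite{bs05,bs06}. We also
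fix a Riemannian metric on $\so$. Its connection is denoted by $D$, its norm
by $\abs{\,\cdot\,}_\so$, its volume element by $dx$, and the volume of a
set $E$ by $\abs E$. All function spaces refer to this metric.

A hypersurface $M=\graph u=\{(u(x),x)\colon x\in\so\}$ is space-like when
\begin{equation}
\abs{Du}^2\equiv\sigma^{ij}(u,x)D_iuD_ju<1,
\end{equation}
and we then put $\tv=(1-\abs{Du}^2)^{-1/2}$. The induced metric, its volume
element and the past directed unit normal are
\begin{equation}\label{E:metric}
\begin{gathered}
g_{ij}=e^{2\psi}(\sigma_{ij}-D_iuD_ju),\qquad
d\mu=\tv^{-1}\rho(u,x)\,dx,\\
(\nu^\alpha)=-\tv e^{-\psi}(1,\sigma^{ij}D_ju),
\end{gathered}
\end{equation}
where $\rho$ is a smooth positive function on $N$. The symbols $\nabla$,
$\dive$, $\D$ and $\norm{\,\cdot\,}$ refer to $g_{ij}$. Covariant
derivatives on $M$ and on $N$ are also indicated by Latin and Greek indices,
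respectively. The equations of Gau\ss{} and Weingarten and the contracted
Codazzi equation read
\begin{equation}\label{E:gwc}
x^\alpha_{ij}=h_{ij}\nu^\alpha,\qquad
\nu^\alpha_i=h_i^kx_k^\alpha,\qquad
h^i_{k;i}=H_k+\bar R_{\alpha\beta}\nu^\alpha x_k^\beta,
\end{equation}
where $H=g^{ij}h_{ij}$. We write $\norm A^2=h_{ij}h^{ij}$.

By the Gau\ss{} formula, the mean curvature of a graph has the form
\begin{equation}\label{E:op}
H=-a^{ij}(x,u,Du)D_{ij}u+b(x,u,Du),\qquad a^{ij}=e^\psi\tv g^{ij}.
\end{equation}
The coefficients are smooth, and $(a^{ij})$ is positive definite, in the
open set
\begin{equation}
U=\{(x,t,p)\colon x\in\so,\ t\in\R,\ p\in T_x^*\so,\
\sigma^{ij}(t,x)p_ip_j<1\}.
\end{equation}
In particular, if one space-like graph touches another from below, then its
mean curvature at the point of contact is at least that of the other.

\begin{rem}\label{R:graph}
A closed, achronal, space-like hypersurface of class $C^{2,\alpha}$ is the
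graph of a function in $C^{2,\alpha}(\so)$. Indeed, since the $x^0$-lines
are time-like, its projection to $\so$ is injective and a local
diffeomorphism. The image is open and closed, hence equal to $\so$.
\end{rem}

We shall use the following classical results. They carry over from $\R^n$ to
$\so$ by means of a finite atlas.

\smallskip
(A) \emph{Sobolev inequality} \cite[Theorem~7.10]{gt}. Combined with
H\"older's inequality, it states that every Lipschitz function $\zeta\ge0$
satisfies
\begin{equation}\label{E:sob}
\int_\so\zeta\,dx\le
c\,\abs{\{\zeta>0\}}^{1/n}\int_\so(\abs{D\zeta}_\so+\zeta)\,dx.
\end{equation}

(B) \emph{Linear theory} \cite[Chapter~6 and Theorem~9.11]{gt}. Let
$0<\beta<1$, and let $L=\ell^{ij}(x)D_{ij}$ be elliptic with coefficients in
$C^{0,\beta}$. For $s>0$ the operator $1-sL$ maps $C^{2,\beta}(\so)$
bijectively onto $C^{0,\beta}(\so)$. If $y\in C^2$ and $Ly\in C^{0,\beta}$,
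then $y\in C^{2,\beta}$. Moreover,
\begin{equation}\label{E:cz}
\norm y_{W^{2,p}}\le c\,(\sup\abs{Ly}+\sup\abs y),\qquad 1<p<\infty,
\end{equation}
where $c$ depends on $L$ only through the ellipticity constant and the
$C^{0,\beta}$-norm of the coefficients.

\smallskip
(C) \emph{H\"older estimate for the gradient} \cite[Theorem~13.6]{gt}. Given
a compact set $U'\subset U$ and $B>0$, there are $\beta\in(0,1)$ and $c$
such that $\norm u_{C^{1,\beta}}\le c$ for every $u\in C^2(\so)$ with
$(x,u,Du)\in U'$ and $\abs{a^{ij}(x,u,Du)D_{ij}u}\le B$ on $\so$. Note that
the operator is uniformly elliptic on $U'$.

\smallskip
(D) \emph{Schauder's theorem} \cite[Corollary~11.2]{gt}. A continuous map of
a Banach space into itself with relatively compact range has a fixed point.

\section{The auxiliary problem}\label{S:2}

Let $\Om\subset N$ be open and connected, and suppose that its boundary is
the union of two compact, connected, achronal, space-like hypersurfaces
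$M_1$ and $M_2$, with $M_1$ in the past of $M_2$. Let
$f\in C^{0,\alpha}(\bar\Om)$, $0<\alpha<1$.

\begin{definition}
We call $M_1$ a \emph{lower} and $M_2$ an \emph{upper barrier} for $(H,f)$
if they are of class $C^{2,\alpha}$ and
\begin{equation}\label{E:bar}
H\le f\quad\text{on }M_1,\qquad H\ge f\quad\text{on }M_2.
\end{equation}
\end{definition}

The result to be proved is \cite[Theorem~2.2]{cg00}, first obtained in
\cite[Section~6]{cg83}.

\begin{thm}\label{T:main}
If $M_1$ is a lower and $M_2$ an upper barrier for $(H,f)$, then there is a
function $u\in C^{2,\alpha}(\so)$ whose graph is space-like, lies in
$\bar\Om$ and satisfies $H=f$.
\end{thm}

By Remark~\ref{R:graph} the barriers are the graphs of functions
$u_1\le u_2$ in $C^{2,\alpha}(\so)$. If they coincide, they solve the
problem. Otherwise $\Om$ is the region between them, so that
\begin{equation}
\bar\Om=\{(x^0,x)\colon u_1(x)\le x^0\le u_2(x)\}.
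\end{equation}

For $u\in C^1(\so)$ let $\bar u=\min(\max(u,u_1),u_2)$. We call $u$
\emph{admissible} if $(x,\bar u,Du)\in U$ for all $x$, and in this case we
define
\begin{equation}
Q_uw=-a^{ij}(x,\bar u,Du)D_{ij}w+b(x,\bar u,Du)-f(\bar u,x).
\end{equation}
If $u=\bar u$, then $\graph u$ is space-like and $Q_uu=H-f$. We consider the
equations
\begin{equation}\label{E:aux}
u+sQ_uu=s\bar u+(1-s)u_1,\qquad 0\le s\le1.
\end{equation}
By a \emph{solution} we always mean an admissible solution of class $C^2$.
For $s=0$ the only solution is $u_1$.

\section{Lower order estimates}\label{S:3}

We first show that the truncation has no effect on solutions.

\begin{lem}\label{L:height}
Every solution of \eqref{E:aux} satisfies $u_1\le u\le u_2$.
\end{lem}

\begin{proof}
The right-hand side of \eqref{E:aux} lies between $u_1$ and $u_2$. At a
positive maximum of $u-u_2$ we would have $\bar u=u_2$, $Du=Du_2$ and
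$D^2u\le D^2u_2$. Then $Q_uu\ge Q_{u_2}u_2\ge0$ by \eqref{E:bar}, and the
left-hand side would exceed $u_2$. Likewise, at a negative minimum of
$u-u_1$ we would have $Q_uu\le Q_{u_1}u_1\le0$, and the left-hand side would
be less than $u_1$.
\end{proof}

Thus, for $s>0$, a solution defines a space-like graph $M\subset\bar\Om$
with
\begin{equation}\label{E:pen}
H=f-\tau(u-u_1),\qquad \tau=\frac{1-s}{s}\ge0.
\end{equation}
The penalty term stays bounded as $\tau\to\infty$:

\begin{lem}\label{L:H}
There is a constant $\Lam$, independent of $s$, such that $\abs H\le\Lam$ on
the graph of every solution of \eqref{E:aux}.
\end{lem}

\begin{proof}
We may assume $s>0$. The function
$(\sigma^{ij}(x^0,x)D_iu_1D_ju_1)^{1/2}$ is less than $1$ on $M_1$ and
uniformly Lipschitz with respect to $x^0$ in $\bar\Om$, say with constant
$\gamma$. It is therefore less than $1+\gamma(x^0-u_1)$ in $\bar\Om$. This
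means that $F=e^{\gamma x^0}(x^0-u_1)$ has a time-like differential
\begin{equation}
dF=e^{\gamma x^0}\{[1+\gamma(x^0-u_1)]\,dx^0-du_1\}
\end{equation}
in $\bar\Om$. Near each point of $\bar\Om$ the level set of $F$ is thus a
space-like $C^2$-graph. Its mean curvature at that point is a continuous
function on the compact set $\bar\Om$, hence at least $-c$.

At a point $q$ where $F|_M$ is maximal, $M$ touches a level set of $F$ from
below. Hence $H(q)\ge-c$, and \eqref{E:pen} gives
$\tau(u-u_1)\le c+\sup\abs f$ at $q$. Since $0\le\tau F\le\tau F(q)$ on $M$,
and since $e^{\gamma x^0}$ lies between two positive constants in $\bar\Om$,
the term $\tau(u-u_1)$ is uniformly bounded on all of $M$.
\end{proof}

The gradient estimate uses nothing else about the equation. For the rest of
this section let $K\subset N$ be compact, and let $M=\graph u$ be any
space-like graph over $\so$ with
\begin{equation}\label{E:class}
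M\subset K,\qquad\abs H\le\Lam.
\end{equation}
The positive constants $c$, and those implied by $O(\cdot)$, depend only on
$N$, $K$ and $\Lam$. After a translation of $x^0$ we may assume $x^0\ge0$ in
$K$.

\begin{lem}\label{L:log}
If $M$ is smooth, it carries a smooth tangent vector field $X$ with
$\norm X\le\Lam$ such that
\begin{equation}\label{E:log}
\D\log\tv-\dive X\ge-c\tv^2.
\end{equation}
Moreover,
\begin{equation}\label{E:u}
\norm{\nabla u}^2=e^{-2\psi}(\tv^2-1),\qquad\abs{\D u}\le c\tv^2.
\end{equation}
\end{lem}

\begin{proof}
Consider the unit time-like field $(\eta_\alpha)=e^\psi(-1,0,\dots,0)$ and
its tangential part $\xi_i=\eta_\alpha x_i^\alpha=-e^\psi D_iu$. We have
$\tv=\eta_\alpha\nu^\alpha$ and hence $\norm\xi^2=\tv^2-1$, which is the
first relation in \eqref{E:u}.

In the Riemannian metric $\bar g_{\alpha\beta}+2\eta_\alpha\eta_\beta$, the
normal $\nu$ and all unit tangent vectors of $M$ have length at most
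$\sqrt2\,\tv$. A fixed tensor field of $N$, evaluated on $r$ such vectors,
is therefore $O(\tv^r)$. In particular,
\[
\D u=g^{ij}(x^0)_{\alpha\beta}x_i^\alpha x_j^\beta+H\nu^0=O(\tv^2).
\]

From \eqref{E:gwc} we get
\begin{equation}\label{E:first}
\xi_{i;j}=\tv h_{ij}+\eta_{\alpha\beta}x_i^\alpha x_j^\beta,\qquad
\tv_i=h_i^k\xi_k+\eta_{\alpha\beta}\nu^\alpha x_i^\beta,
\end{equation}
and, differentiating once more,
\begin{equation}
\begin{aligned}
\D\tv={}&\norm A^2\tv+H_k\xi^k
+\bar R_{\alpha\beta}\nu^\alpha x_k^\beta\xi^k
+2h^{ij}\eta_{\alpha\beta}x_i^\alpha x_j^\beta\\
&+H\eta_{\alpha\beta}\nu^\alpha\nu^\beta
+g^{ij}\eta_{\alpha\beta\gamma}\nu^\alpha x_i^\beta x_j^\gamma.
\end{aligned}
\end{equation}
Label the principal curvatures so that $\kappa=\abs{\kappa_1}$ is the
largest of their absolute values. The preceding formulas yield
\begin{equation}
\begin{gathered}
\dive\xi=O(\tv^2),\qquad \tv^{-1}\norm{\nabla\tv}\le\kappa+c\tv,\\
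\D\tv-H_k\xi^k=\norm A^2\tv+O(\kappa\tv^2+\tv^3).
\end{gathered}
\end{equation}
Now let $X=\tv^{-1}H\xi$. Then $\norm X\le\Lam$, and
\begin{equation}\label{E:div}
\begin{aligned}
\D\log\tv-\dive X
&=\frac{\D\tv-H_k\xi^k-H\dive\xi}{\tv}
-\frac{\norm{\nabla\tv}^2}{\tv^2}+\frac{X^k\tv_k}{\tv}\\
&\ge\norm A^2-\kappa^2-c\kappa\tv-c\tv^2.
\end{aligned}
\end{equation}
The Cauchy--Schwarz inequality, applied to
$\kappa_1=H-\kappa_2-\dots-\kappa_n$, gives
\begin{equation}\label{E:kato}
\kappa^2\le n\,(H^2+\norm A^2-\kappa^2).
\end{equation}
So the right-hand side of \eqref{E:div} is at least
$\frac1n\kappa^2-c\kappa\tv-c\tv^2$, and \eqref{E:log} follows by completing
the square.
\end{proof}

\begin{prop}\label{P:grad}
Every space-like graph of class $C^2$ with \eqref{E:class} satisfies
\begin{equation}
\tv\le c=c(N,K,\Lam).
\end{equation}
\end{prop}

\begin{proof}
Smooth functions are dense in $C^2(\so)$. After enlarging $K$ and $\Lam$
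slightly, we may therefore assume that $u$ is smooth. At points where
$\tv\ge2$, \eqref{E:u} implies for $\lambda>0$
\[
\D e^{\lambda u}=e^{\lambda u}(\lambda^2\norm{\nabla u}^2+\lambda\D u)
\ge e^{\lambda u}(c^{-1}\lambda^2-c\lambda)\tv^2.
\]
Since $u\ge0$, by \eqref{E:log} we can fix $\lambda=\lambda(N,K,\Lam)$ so
large that $z=\log\tv+e^{\lambda u}$ satisfies
\begin{equation}\label{E:z}
\dive(\nabla z-X)\ge\tv^2\qquad\text{wherever }\tv\ge2.
\end{equation}

It suffices to bound $m=\max z$. For $m-1\le k<m$ let
\[
E_k=\{z>k\}\subset\so,\qquad\zeta=\max(z-k,0),\qquad
\varphi(k)=\int_\so\zeta\,dx.
\]
As $e^{\lambda u}$ is bounded, we have
\begin{equation}\label{E:layer}
c^{-1}e^m\le\tv\le e^m\qquad\text{in }E_k,
\end{equation}
and we may suppose $c^{-1}e^m\ge2$, for otherwise we are done. Multiplying
\eqref{E:z} by $\zeta$ and integrating by parts, we obtain
\begin{equation}
\int_{E_k}\tv^2\zeta\,d\mu
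\le\int_{E_k}(X^iz_i-\norm{\nabla z}^2)\,d\mu
\le\frac12\int_{E_k}(\Lam^2-\norm{\nabla z}^2)\,d\mu.
\end{equation}
By \eqref{E:metric} we have $g_{ij}\le e^{2\psi}\sigma_{ij}$, and thus
$\abs{Dz}_\so\le c\norm{\nabla z}$. By \eqref{E:metric} and \eqref{E:layer},
$d\mu$ is comparable to $e^{-m}dx$ in $E_k$. The factor $e^{-m}$ cancels,
and we are left with
\begin{equation}\label{E:energy}
\int_\so\abs{D\zeta}_\so^2\,dx+e^{2m}\varphi(k)\le c\abs{E_k}.
\end{equation}

In particular, $\int_\so(\abs{D\zeta}_\so+\zeta)\,dx\le c\abs{E_k}$ by the
Cauchy--Schwarz inequality. Hence \eqref{E:sob} and \eqref{E:energy} give
the two bounds
\begin{equation}
\varphi(k)\le c\abs{E_k}^{1+1/n},\qquad e^{2m}\varphi(k)\le c\abs{E_k}.
\end{equation}
We multiply them and set $\theta=\frac{2n}{2n+1}$ to get
\begin{equation}
(e^m\varphi(k))^\theta\le c\abs{E_k}.
\end{equation}
The function $\varphi(k)=\int_k^m\abs{E_l}\,dl$ is positive and Lipschitz
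in $[m-1,m)$, with $\varphi'(k)=-\abs{E_k}$ almost everywhere. Therefore
$e^{\theta m}\le-c\,(\varphi^{1-\theta})'$ almost everywhere, and
integration over this interval yields
\begin{equation}
e^{\theta m}\le c\,\varphi(m-1)^{1-\theta}\le c\,\abs\so^{1-\theta}.
\end{equation}
This is the required bound for $m$.
\end{proof}

\section{\texorpdfstring{$C^{1,\beta}$}{C1,beta}-estimates}\label{S:4}

Once the gradient is controlled, the equation is uniformly elliptic.

\begin{lem}\label{L:O}
There are $\beta\in(0,\alpha]$, $\delta>0$ and $R>0$ such that all solutions
of \eqref{E:aux}, $0\le s\le1$, belong to the open set
\begin{equation}
\cO=\bigl\{u\in C^{1,\beta}(\so)\colon\norm u_{C^{1,\beta}}<R,\
\max_\so\sigma^{ij}(\bar u,x)D_iuD_ju<1-\delta\bigr\}.
\end{equation}
In particular, $u_1\in\cO$.
\end{lem}

\begin{proof}
By Lemmas~\ref{L:height} and~\ref{L:H} we have $u=\bar u$, and
Proposition~\ref{P:grad} applies with $K=\bar\Om$. This provides $\delta$
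and confines $(x,u,Du)$ to a fixed compact subset of $U$. By \eqref{E:op},
$a^{ij}D_{ij}u=b-H$ is then uniformly bounded, and (C) provides $\beta$ and
$R$. We are free to decrease $\beta$.
\end{proof}

\section{Existence of a solution}\label{S:5}

Every $u\in\bar\cO$ is admissible. For these $u$, the operators $Q_u$ are
uniformly elliptic and their coefficients are uniformly bounded in
$C^{0,\beta}$, because the functions $\bar u$ are uniformly Lipschitz. For
$u\in\bar\cO$ and $0\le s\le1$ let $T(u,s)=w\in C^{2,\beta}(\so)$ be the
unique solution of the linear equation
\begin{equation}\label{E:lin}
w+sQ_uw=s\bar u+(1-s)u_1.
\end{equation}
It exists by (B) if $s>0$, and $T(u,0)=u_1$.

\begin{lem}\label{L:T}
The map $T\colon\bar\cO\times[0,1]\to C^{1,\beta}(\so)$ is continuous and
has relatively compact range.
\end{lem}

\begin{proof}
With $y=w-u_1$ and $L=a^{ij}(x,\bar u,Du)D_{ij}$, equation \eqref{E:lin}
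becomes
\begin{equation}
y-sLy=sh,\qquad h=\bar u-u_1-Q_uu_1,
\end{equation}
where $\abs h\le c$ uniformly in $\bar\cO$. The maximum principle gives
$\abs y\le cs$, and then the equation gives $\abs{Ly}\le2c$; for $s=0$ we
simply have $y=0$. By \eqref{E:cz}, $y$ is uniformly bounded in $W^{2,p}$
for each finite $p$. For large $p$ this space is compactly embedded in
$C^{1,\beta}$.

Let $(u^{(k)},s_k)\to(u,s)$, and denote the corresponding quantities by
$y_k$, $L_k$ and $h_k$. Then
\begin{equation}
(1-s_kL_k)(y_k-y)=s_kh_k-sh+(s_kL_k-sL)y,
\end{equation}
and the right-hand side tends to zero uniformly. By the maximum principle
$y_k\to y$ uniformly, and by compactness also in $C^{1,\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\mathcal F$ be the set of all $u\in\bar\cO$ such that $u=T(u,s)$ for
some $s\in[0,1]$. It is closed by Lemma~\ref{L:T}. Its elements solve
\eqref{E:aux}, so $\mathcal F\subset\cO$ by Lemma~\ref{L:O}. Hence there is
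a continuous function $\chi\colon C^{1,\beta}(\so)\to[0,1]$ that equals $1$
on $\mathcal F$ and vanishes outside $\cO$. Define
\begin{equation}
G(u)=\begin{cases}
T(u,\chi(u)),&u\in\bar\cO,\\
u_1,&u\notin\cO.
\end{cases}
\end{equation}
The two definitions agree on $\partial\cO$. Thus $G$ is a continuous map of
$C^{1,\beta}(\so)$ into itself with relatively compact range, and by (D) it
has a fixed point $u$.

Since $u_1\in\cO$, this fixed point lies in $\cO$, and hence in
$\mathcal F$. Therefore $\chi(u)=1$, i.e., $u\in C^{2,\beta}(\so)$ solves
\eqref{E:aux} with $s=1$. By Lemma~\ref{L:height} and \eqref{E:pen}, its
graph is space-like, lies in $\bar\Om$ and satisfies $H=f$. Finally, $Du$ is
Lipschitz, so $a^{ij}(x,u,Du)$, $b(x,u,Du)$ and $f(u,x)$ belong to
$C^{0,\alpha}(\so)$, and (B) shows that $u\in C^{2,\alpha}(\so)$.
\end{proof}

\end{document}
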